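\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ls}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Critical Klein--Gordon--Zakharov system in 3D]{The 3D Klein--Gordon--Zakharov system at the critical regularity: well-posedness and scattering without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pecher proved that the Klein--Gordon--Zakharov system on $\R^3$ with sound speed $0<c<1$ is locally well-posed for $s>-\frac12$, and left the scaling-critical case open. We prove local well-posedness at $s=-\frac12$ for data of any size. We also prove global existence and scattering for small critical data, with no symmetry, angular regularity or spatial weights.
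\end{abstract}
\maketitle

\section{Introduction}

Fix $0<c<1$ and consider real-valued solutions on $\R\times\R^3$ of
\begin{equation}\label{kgz}
\partial_t^2u-\Delta u+u=-nu,\qquad \partial_t^2n-c^2\Delta n=\Delta(u^2),
\end{equation}
with data $(u,\partial_tu,n,\partial_tn)(0)$ in
\[
\cH^s=H^{s+1}\times H^s\times H^s\times H^{s-1}.
\]
The scaling of the massless system makes $s=-\frac12$ the critical exponent.

\subsection*{Previous results}
Ozawa, Tsutaya and Tsutsumi \cite{OTT} proved local well-posedness in the energy space ($s=0$), and global existence for small energy. Pecher \cite{Pe}, building on \cite{BH,Ki}, proved local well-posedness in $\cH^s$ for $s>-\frac12$. To my knowledge this is the best known local result.

Scattering in three dimensions was proved for small radial data in the energy space by Guo, Nakanishi and Wang \cite{GNW}. For results with smooth, spatially decaying data see \cite{CX} and its references. At the critical regularity, small data scattering is known for radial data in dimensions $d\ge4$ (Kato \cite{Ka}) and for general data in dimensions $d\ge5$ (Kato and Kinoshita \cite{KK}).

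\subsection*{New results}
The first theorem settles the endpoint.

\begin{theorem}\label{local}
Every point of $\cH^{-1/2}$ has a neighbourhood $\mathcal U$ and a time $T>0$ with the following property. For data in $\mathcal U$, system \eqref{kgz} has a solution with
\[
(u,\partial_tu,n,\partial_tn)\in C([-T,T];\cH^{-1/2}).
\]
It is unique in the class $\mathcal S$ defined in Section \ref{sec:proofs}, and the solution map is Lipschitz and real analytic.

The exponent is sharp: for $s<-\frac12$ and $T>0$, the solution map has no extension which is $C^2$ at the origin from $\cH^s$ to $C([0,T];\cH^s)$.
\end{theorem}

For $0<\sigma\le\frac12$ put
\[
\|f\|_{H^s_\sigma}=\big\||\xi|^{-\sigma}\jb\xi^{s+\sigma}\hat f\big\|_{L^2},\qquad
\cH^s_\sigma=H^{s+1}\times H^s\times H^s_\sigma\times|D|H^s_\sigma .
\]
The space $\cH^s_\sigma$ differs from $\cH^s$ only at low frequencies of $n$ and $\partial_tn$.

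\begin{theorem}\label{global}
Let $s\ge-\frac12$ and $0<\sigma\le\frac12$. There is $\eps_0=\eps_0(c,s,\sigma)>0$ such that, for data in $\cH^s_\sigma$ whose $\cH^{-1/2}_\sigma$ norm is at most $\eps_0$, the solution is global, and is bounded and continuous in $\cH^s_\sigma$. It scatters: there are solutions $(u_\pm,n_\pm)$ of the linear system such that
\[
\big\|\big(u-u_\pm,\partial_t(u-u_\pm),n-n_\pm,\partial_t(n-n_\pm)\big)(t)\big\|_{\cH^s_\sigma}\to0\qquad(t\to\pm\infty).
\]
\end{theorem}

Taking $s=-\frac12$ and $\sigma=\frac12$ gives small data scattering in the critical space
\[
H^{1/2}\times H^{-1/2}\times\dot H^{-1/2}\times\dot H^{-3/2}.
\]
Taking $s=0$ gives non-radial scattering at energy regularity, at the price of an arbitrarily small power $|\xi|^{-\sigma}$ at low frequencies. We make no claim for $\sigma=0$.

\subsection*{Method}
We work in $V^2$ spaces \cite{KoT,HHK}. The one deep external input is Bejenaru's trilinear restriction theorem with curvature \cite{Be}, which holds in $L^q$ for some $q<1$. Restriction estimates were used for resonant interactions in $V^2$ by Candy and Herr \cite{CH} in the bilinear case. Bejenaru, Borges and Chan \cite{BBC} recently did this in the trilinear case, for a quadratic Schr\"odinger equation on $\R^3$.

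For \eqref{kgz}, transversality fails at collinear resonances. At the critical regularity, each dyadic distance $\theta$ from the collinear set can contribute a term of size one. We find boxes on which the restriction theorem applies uniformly in all parameters, and we sum over these boxes without loss. Interpolation between $L^q$ and $L^\infty$ then shows that the scale $\theta$ matters only if all three waves concentrate on frequency sets of measure about $\theta^4$. This makes the scales summable.

\section{Tools}

Implicit constants may depend on $c$ and on fixed exponents. The Fourier transform is unitary, and $P_E$ is the Fourier multiplier with symbol $1_E$. A \emph{phase} $\phi$ is one of $\pm c|\xi|$ and $\pm h(\xi)$, where
\[
h(\xi)=(m^2+|\xi|^2)^{1/2},\qquad 0<m\le1.
\]
All estimates are uniform in $m$.

\subsection{Step waves and $V^2$}
Given a phase $\phi$ and a right-continuous $u:\R\to L^2(\R^3)$, let $u^\sharp(t)=e^{-it\phi(D)}u(t)$ and
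\[
\|u\|_V=\|u\|_{L^\infty L^2}+\sup_{t_0<\dots<t_k}\Big(\sum_i\|u^\sharp(t_i)-u^\sharp(t_{i-1})\|_2^2\Big)^{1/2}.
\]
A \emph{step wave} is a finite sum $u=\sum_k1_{I_k}(t)e^{it\phi(D)}f_k$ with disjoint bounded intervals $I_k=[a_k,b_k)$. We put
\[
G_u=\Big(\sum_k|\hat f_k|^2\Big)^{1/2},\qquad [u]=\|G_u\|_2 .
\]
For a free wave $e^{it\phi(D)}f$ we use the same notation with $G_u=|\hat f|$. Note that $|\hat u(t,\xi)|\le G_u(\xi)$, that $[P_Eu]=\|G_u\|_{L^2(E)}$, and that $\|u\|_V\ls[u]$.

Suppose that $\|u\|_V\le1$ and that $u$ has bounded time support. By \cite[Proposition 2.5]{HHK}, $u=\sum_{l\ge0}u^{(l)}$, where $u^{(l)}$ is a step wave with $O(4^l)$ steps in a fixed bounded interval and $\|u^{(l)}\|_{L^\infty L^2}\ls2^{-l}$. In particular $[u^{(l)}]\ls1$. Summing geometric series gives the following principle for the frequency-localized multilinear expressions below.

\smallskip\noindent
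\textbf{(T)} \emph{A bound by $\prod_j[u_j]^{1-\delta}\|u_j\|_{L^\infty L^2}^\delta$ for step waves, with $\delta>0$, implies a bound by $C_\delta\prod_j\|u_j\|_V$.}
\smallskip

For bounds on space-time Lebesgue norms, monotone convergence removes the restriction on the time support.

Fix $\chi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Define the modulation cutoffs by $(Q_{\le L}u)^\sharp=\chi(D_t/L)u^\sharp$ and $Q_{>L}=1-Q_{\le L}$. They are bounded on $V$. Since $\int\|u^\sharp(t)-u^\sharp(t-t')\|_2^2\,dt\le|t'|\|u\|_V^2$, we have
\begin{equation}\label{mod}
\|Q_{>L}u\|_{L^2_{t,x}}\ls L^{-1/2}\|u\|_V .
\end{equation}
If $u$ is a step wave, then $Q_{\le L}u$ is an average, against a measure of total variation $O(1)$, of step waves with the same $f_k$ and translated intervals. Thus estimates for step waves in terms of the $f_k$ also hold for $Q_{\le L}u$. We call this \emph{averaging}.

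\subsection{Linear and bilinear estimates}
Part (b) of the next lemma is the improved Strichartz estimate of Klainerman and Tataru \cite{KlT}.

\begin{lemma}\label{str}
Let $2<p<\infty$ and $\frac1p+\frac1r=\frac12$.

\emph{(a)} If $|\phi|\sim\lambda$ on the frequency support of $u$, then $\|u\|_{L^pL^r}\ls\lambda^{2/p}\|u\|_V$.

\emph{(b)} If $|\phi|\sim1$ on that support, and the support lies in a cube of side $\mu\le1$, then $\|u\|_{L^pL^r}\ls\mu^{1/p}\|u\|_V$.

For step waves, $\|u\|_V$ can be replaced by $[u]^{2/p}\|u\|_{L^\infty L^2}^{1-2/p}$.
\end{lemma}

\begin{proof}
For (b) we may assume that $\mu$ is small and that the cube is centred on the first axis. The Hessian of $\phi$ in the other two variables is then uniformly definite. Stationary phase in those variables bounds the kernel of the smoothly localized propagator by $C\mu|t|^{-1}$. The $TT^*$ argument \cite{KeT} gives (b) for free waves, and (a) follows by scaling. For step waves one obtains the factor $(\sum_k\|f_k\|_2^p)^{1/p}$, which proves the last assertion. Now use (T).
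\end{proof}

\begin{lemma}\label{bil}
Let $u,u'$ be step waves with phases $\phi,\phi'$, let $e$ be a unit vector, and let $Z\subset\R^3\times\R^3$ be measurable. Suppose that for $(\xi,\xi')\in Z$ the point $\xi$ lies in a fixed cylinder of radius $d$ parallel to $e$, and
\[
|e\cdot(\nabla\phi(\xi)-\nabla\phi'(\xi'))|\ge\nu .
\]
Then the product of $u$ and $u'$ formed with the bilinear multiplier $1_Z$ has $L^2_{t,x}$ norm $\ls d\nu^{-1/2}[u][u']$.
\end{lemma}

\begin{proof}
For free waves, Plancherel and Cauchy--Schwarz bound the square of the constant by a multiple of
\[
\sup_{\tau,\zeta}\int1_Z(\xi,\zeta-\xi)\,\delta\big(\tau-\phi(\xi)-\phi'(\zeta-\xi)\big)\,d\xi .
\]
On each line parallel to $e$, the argument of $\delta$ is algebraic of bounded degree, so it has $O(1)$ simple zeros. Each contributes at most $\nu^{-1}$. Hence the integral is $O(d^2/\nu)$. For step waves, sum the squared estimate over pairs of steps.
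\end{proof}

\subsection{Trilinear restriction}
For $j=0,1,2$ let $S_j\subset\R^4$ be the graph of a smooth function with bounded derivatives over a ball or cube in a coordinate hyperplane. Let $\Sigma_j$ be the graph parametrization, and put $\mathcal E_jf(x)=\int e^{ix\cdot\Sigma_j(z)}f(z)\,dz$. Write $\mathbf n_j$ for the unit normal and $\mathrm{II}_j$ for the second fundamental form. Assume that, for every choice of one point on each surface,
\begin{equation}\label{hyp}
|\mathbf n_0\wedge\mathbf n_1\wedge\mathbf n_2|\ge\nu,\qquad|\mathrm{II}_j(e,e)|\ge\nu\quad(j=0,1,2),
\end{equation}
where $\nu>0$ and $e$ is a unit vector orthogonal to the three normals.

\begin{theorem}[Bejenaru {\cite[Theorem 1.2]{Be}}]\label{bej}
Under \eqref{hyp}, for every $q>\frac{14}{15}$,
\[
\|\mathcal E_0f_0\,\mathcal E_1f_1\,\mathcal E_2f_2\|_{L^q(\R^4)}\le C\prod_j\|f_j\|_2 .
\]
\end{theorem}

In \cite{Be} the curvature hypothesis is a lower bound for the wedge of the three normals with the image of $e$ under the shape operator of $S_j$. That wedge has length $|\mathbf n_0\wedge\mathbf n_1\wedge\mathbf n_2|\,|\mathrm{II}_j(e,e)|$, so the two formulations agree. We need the constant to be uniform, and this follows from the theorem itself.

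\begin{lemma}\label{unif}
Suppose that the domains have diameter $O(1)$ and that the $f_j$ are supported at distance at least $\nu$ from their boundaries. Then $C$ can be chosen to depend only on $q$, $\nu$ and bounds for the derivatives of the $\Sigma_j$.
\end{lemma}

\begin{proof}
Use coordinates $\zeta_0,\dots,\zeta_3$ on $\R^4$. First consider graphs $\zeta_j=g_j(z)$ over $z\in(-2,2)^3$, where $z$ lists the other three coordinates and $z_3=\zeta_3$. Take $f_j$ supported in $[-1,1]^3$. The model $g_j=z_3^2$ satisfies \eqref{hyp} for some $\nu$, and so do its $C^2$-small perturbations. We claim that the best constant is bounded on some $C^k$-neighbourhood of the model, for some $k$.

If not, then for each $k\ge10$ there are triples arbitrarily $C^k$-close to the model with arbitrarily large constant. Subdividing the supports, we find such a triple $(g_{j,k})_j$ and cubes $R_{j,k}$ of side $4^{-k}$ for which the constant exceeds $k$ on functions supported in these cubes. Translating a surface does not change $|\mathcal E_jf_j|$, and the model is invariant under translation in $z_1$. So we may assume that the centre of $R_{j,k}$ has $z_1=2^{-k}$. For fixed $j$ the doubled cubes are then disjoint. Choose cutoffs $\chi_{j,k}$ supported in them and equal to $1$ on $R_{j,k}$, and put
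\[
g_j=z_3^2+\sum_k\chi_{j,k}\,(g_{j,k}-z_3^2).
\]
If the $g_{j,k}$ were chosen close enough to the model, these functions are smooth and $C^2$-close to it. They contradict Theorem \ref{bej}. This proves the claim.

In the general case, choose one point on each surface and translate it to the origin. In the coordinates $\zeta_j=\mathbf n_j\cdot\zeta$ and $\zeta_3=e\cdot\zeta$, the surface $S_j$ is locally a graph tangent to $\{\zeta_j=0\}$. The coefficient $\alpha_j$ of $\zeta_3^2$ in its Taylor expansion has $|\alpha_j|\sim1$. The substitution $\zeta_j=\alpha_j\delta^2\zeta_j'$ for $j\le2$, $\zeta_3=\delta\zeta_3'$, brings the triple within $O(\delta)$ of the model in $C^k$. Fix $\delta$ small. The claim then gives a uniform bound on pieces of diameter $\ll\delta^2$, and there are boundedly many triples of such pieces.
\end{proof}

\section{The main estimate}

For $\mu\in2^{\mathbb Z}$ let $P_\mu$ project to $\mu/2<|\xi|\le\mu$. For $\lambda\in\{2,4,\dots\}$ let $\Pi_\lambda$ project to $\lambda/2\le\jb\xi<\lambda$. Write $u^+=u$ and $u^-=\bar u$.

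\begin{prop}\label{main}
There is $c_0=c_0(c)>0$ with the following property. Let $u_0=P_\mu u_0$ have phase $c|\xi|$. Let $u_j=\Pi_{\lambda_j}u_j$, $j=1,2$, have phase $\jb\xi$, where $\lambda_1\le\lambda_2$. Assume that the time supports are bounded. Then for all signs and all $0<\eps<1$,
\[
\Big|\iint u_0^\pm u_1^\pm u_2^\pm\,dx\,dt\Big|\ls C(\mu,\lambda_1,\lambda_2)\prod_j\|u_j\|_V,
\]
where
\[
C(\mu,\lambda_1,\lambda_2)=\begin{cases}\lambda_2^{1/2}(\lambda_2/\mu)^\eps,&\lambda_1\ge c_0\lambda_2,\\ \lambda_2^{1/2}(\lambda_1/\lambda_2)^{2/3},&\lambda_1<c_0\lambda_2.\end{cases}
\]
The integral vanishes unless $\mu\le4\lambda_2$. In the second case it vanishes unless $\mu\sim\lambda_2$.
\end{prop}

The last two statements follow from the frequency supports. For the estimate, put $\lambda=4\lambda_2$ and replace each $u_j$ by $\lambda^{-3/2}u_j(t/\lambda,x/\lambda)$. This removes the factor $\lambda_2^{1/2}$ and changes $\jb\xi$ into $h$, with $m=1/\lambda$. We write $\mu\le1$ for the rescaled frequency of $u_0$. We denote the frequency of $u_j$ by $\xi_j$, and put $h_j=h(\xi_j)$. For the rest of this section, $\|u_j\|_V=1$.

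\subsection*{The case $\lambda_1<c_0\lambda_2$}
Let $\ell=\lambda_1/\lambda_2$. Then $m\le h_1\sim\ell$ and $h_2\sim\mu\sim1$. For small $c_0$,
\[
\big|h_2\pm h_1\pm c|\xi_0|\big|\ge(1-c)h_2-2h_1\gtrsim1 .
\]
So the integral is a sum of three terms. In each, one factor carries $Q_{>L}$ with $L\sim1$ and the other two are bounded in $V$.

If that factor is $u_0$ or $u_2$, use \eqref{mod} for it, put $u_1$ in $L^3L^6$, and put the remaining factor in $L^6L^3$. Lemma \ref{str} gives the bound $\ell^{2/3}$.

If that factor is $u_1$, it suffices to show
\begin{equation}\label{hl}
\|P_{\{|\xi|\ls\ell\}}(u_0^\pm u_2^\pm)\|_{L^2_{t,x}}\ls\ell^{2/3}\|u_0\|_V\|u_2\|_V .
\end{equation}
Take step waves and decompose them into frequency cubes of side $\ell$. Each cube interacts with $O(1)$ others. The group speeds are $c$ and $1-O(\ell)$, so Lemma \ref{bil} applies with $d\sim\ell$, $\nu\sim1$ and $e$ in the direction of the cube of $u_2$. By Cauchy--Schwarz the left side is $\ls\ell[u_0][u_2]$. By the $L^4$ estimate it is also $\ls\prod_{j=0,2}[u_j]^{1/2}\|u_j\|_{L^\infty L^2}^{1/2}$. A geometric mean and (T) give \eqref{hl}.

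\subsection*{The case $\lambda_1\ge c_0\lambda_2$}
Now $h_1,h_2\in[c_0/8,1/4]$, and we need the bound $\mu^{-\eps}$. Fix a small dyadic constant $\gamma=\gamma(c)$ and put
\begin{equation}\label{tilde}
\tilde u_0=Q_{\le\gamma\mu}u_0,\qquad\tilde u_j=Q_{\le\gamma\mu^2}u_j\quad(j=1,2).
\end{equation}

For step waves, decomposition into cubes of side $\mu$ and Lemma \ref{str}(b) give $\|P_\mu(u_1^\pm u_2^\pm)\|_{L^2_{t,x}}\ls\mu^{1/2}[u_1][u_2]$. As for \eqref{hl}, this yields the bound $\mu^{1/2-\eps}\|u_1\|_V\|u_2\|_V$. By \eqref{mod}, replacing $u_0$ by $\tilde u_0$ therefore costs $O(\mu^{-\eps})$.

Next let $2/p=1-\eps$ and $1/p+1/r=1/2$. Replacing $u_1$ by $\tilde u_1$ costs at most
\[
\|Q_{>\gamma\mu^2}u_1\|_{L^2_{t,x}}\|\tilde u_0\|_{L^pL^r}\|u_2\|_{L^rL^p}\ls\mu^{-1}\mu^{1-\eps}.
\]
The same applies to $u_2$.

If $u_1$ and $u_2$ carry the same sign, the remaining integral vanishes, because $h_1+h_2-c|\xi_0|\ge(1-c)(h_1+h_2)>3\gamma$. Otherwise, after conjugating and relabelling if necessary, it is $\Lambda(\tilde u_0,\tilde u_1,\tilde u_2)$, where
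\[
\Lambda(u_0,u_1,u_2)=\iint u_0u_1\bar u_2\,dx\,dt .
\]
By (T), Proposition \ref{main} is reduced to the following statement.

\begin{prop}\label{res}
For every $0<\eps<1$ there is $\delta>0$ such that step waves with the above frequency supports satisfy
\[
|\Lambda(\tilde u_0,\tilde u_1,\tilde u_2)|\ls\mu^{-\eps}\prod_j[u_j]^{1-\delta}\|u_j\|_{L^\infty L^2}^\delta .
\]
\end{prop}

\section{Resonant interactions}

This section proves Proposition \ref{res}. In geometric statements, implicit constants are independent of $\gamma$. In counting bounds and in estimates of norms they may depend on $\gamma$.

\subsection{Geometry}
Let $\Phi=h_2-h_1-c|\xi_0|$. Let $\Omega$ be the set of $(\xi_0,\xi_1,\xi_2)$ with
\[
\xi_2=\xi_0+\xi_1,\quad\mu/2<|\xi_0|\le\mu,\quad h_1,h_2\in[c_0/8,1/4],\quad|\Phi|\le3\gamma\mu .
\]
In the space-time Fourier representation of $\Lambda$, the function $\Phi$ is a signed sum of the three modulations. So only $\Omega$ contributes to $\Lambda(\tilde u_0,\tilde u_1,\tilde u_2)$.

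On $\Omega$ write
\[
\xi_0=r\omega,\qquad\xi_1=a\omega+\eta,\qquad\beta=\frac{h_2-h_1}r=c+\frac\Phi r,\qquad\bar h=\frac{h_1+h_2}2,
\]
where $r=|\xi_0|$ and $\eta\perp\omega$. Since $|\beta-c|\le6\gamma$, we have $\beta\sim1-\beta^2\sim1$. The identity $h_2^2-h_1^2=r(2a+r)$ says that $2a+r=2\beta\bar h$. Hence
\begin{equation}\label{g1}
\xi_j\cdot\omega=\beta h_j+(-1)^j\tfrac12(1-\beta^2)r\qquad(j=1,2).
\end{equation}
Computing $h_1^2+h_2^2$ as well gives
\begin{equation}\label{g2}
a=\beta\bar h-\frac r2,\qquad\bar h^2=\frac{m^2+|\eta|^2}{1-\beta^2}+\frac{r^2}4 .
\end{equation}
The group velocities are $v_0=c\omega$ and $v_j=\xi_j/h_j$. By \eqref{g1},
\begin{align}
v_2-v_1&=\frac r{h_1h_2}\big((1-\beta^2)\bar h\,\omega-\beta\eta\big),\label{g3}\\
v_j-v_0&=\Big(\frac\Phi r+(-1)^j\frac{(1-\beta^2)r}{2h_j}\Big)\omega+\frac\eta{h_j}\qquad(j=1,2).\label{g4}
\end{align}
Using $\bar h-\beta r/2=h_1$ and $\Phi/r=\beta-c$, we obtain
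\begin{equation}\label{g5}
|(v_2-v_1)\times(v_1-v_0)|=\frac{(1-c\beta)\,r|\eta|}{h_1h_2}\sim\mu|\eta| .
\end{equation}

\subsection{Decomposition}
For $\theta\in\{1,\frac12,\frac14,\dots\}$ choose nested partitions $\mathcal C_\theta$ of $S^2$ into caps $\kappa$ of diameter at most $\gamma\theta$, with marked points $\omega_\kappa\in\kappa$ separated by $\gtrsim\gamma\theta$. For example, project dyadic squares from the faces of a cube. Let $P_\kappa$ project to the cone over $\kappa$.

Consider pairs $(\kappa,R)$, where $\kappa\in\mathcal C_\theta$ and $R\subset[-1,1)^3$ is a dyadic cube of side $\theta$. Call the pair \emph{separated} if $|\omega\times\xi_1|\ge\theta$ on $\kappa\times R$. The maximal separated pairs partition the set where $\omega\times\xi_1\ne0$. On a maximal pair of scale $\theta$ we have $|\omega\times\xi_1|\sim\theta$.

For $\kappa\in\mathcal C_\theta$ let $W_\kappa$ be the union of the cubes $R$ for which $(\kappa,R)$ is maximal. The set $\omega\times\xi_1=0$ is null, so dominated convergence on the Fourier side gives
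\begin{equation}\label{whit}
\Lambda=\sum_\theta\Lambda_\theta,\qquad\Lambda_\theta(u_0,u_1,u_2)=\sum_{\kappa\in\mathcal C_\theta}\Lambda(P_\kappa u_0,P_{W_\kappa}u_1,u_2).
\end{equation}

Fix $\theta$ until Section \ref{sec:sum}. Let $\Omega_\kappa=\Omega\cap\{\omega\in\kappa,\ \xi_1\in W_\kappa\}$. On this set,
\begin{equation}\label{g6}
|\eta|\sim\theta,\qquad|\xi_1\times\omega_\kappa|+|\xi_2\times\omega_\kappa|\ls\theta,\qquad|\xi_0\times\omega_\kappa|\le\gamma\mu\theta .
\end{equation}
Also $\xi_2\cdot\omega\gtrsim1$, by \eqref{g1}. Hence the $2\gamma\theta$-neighbourhood of $\xi_2$ lies in the cone
\[
\kappa^*=\{\xi:|\xi/|\xi|-\omega_\kappa|\le C\theta\}.
\]
These cones have bounded overlap. There is no such statement for $\xi_1$, which can be close to $0$.

Let $\mathcal B_\kappa$ be a grid of boxes of dimensions $\gamma\mu\theta^2\times\gamma\mu\theta\times\gamma\mu\theta$, with the first side parallel to $\omega_\kappa$. A \emph{column} is the union of the boxes having a given projection to $\omega_\kappa^\perp$. Put
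\[
L=\gamma\mu^2\theta^2,
\]
and let $J$ be an interval of length $6L$. For $\ft=(\kappa,B_1,B_2)$ with $B_1,B_2\in\mathcal B_\kappa$, define
\[
\Omega_\ft=\Omega_\kappa\cap\{\xi_1\in B_1,\ \xi_2\in B_2,\ \Phi\in J\}.
\]
Let $A_\ft$ be the projection of $\Omega_\ft$ to the variable $\xi_0$. It is semialgebraic, hence measurable. Let $\mathcal T_J$ be the finite set of $\ft$ with $\Omega_\ft\ne\emptyset$. For such $\ft$ we have $B_2\subset\kappa^*$. By \eqref{g6}, the columns of $B_1$ and $B_2$ determine each other up to $O(1)$ choices, and only $O(\mu^{-2})$ columns occur for each $\kappa$.

\begin{lemma}\label{count}
\emph{(a)} Given $\kappa$, $\xi_0$ and the column of $B_1$, there are $O(1)$ triples $\ft\in\mathcal T_J$ with $\xi_0\in A_\ft$.

\emph{(b)} Let $K\ge1$ and $J\subset[-9K\theta^2,9K\theta^2]$. Then each pair $(\kappa,B_1)$, and each pair $(\kappa,B_2)$, occurs in $O(K\mu^{-2})$ triples of $\mathcal T_J$.

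\emph{(c)} With $e_B=|B|^{-1/2}1_B$, we have $\sum_\kappa\sum_{B\in\mathcal B_\kappa}|\langle G,e_B\rangle|^8\ls\|G\|_2^8$ for all $G\in L^2$.
\end{lemma}

\begin{proof}
(a) Take two points of $\Omega_\kappa\cap\{\Phi\in J\}$ with the same $\xi_0$ and with $\xi_1,\xi_1'$ in the same column. Then $|\beta-\beta'|\ls\gamma\mu\theta^2$. By \eqref{g2} and $|\omega-\omega_\kappa|\le\gamma\theta$,
\[
|a-a'|\ls\theta|\eta-\eta'|+\gamma\mu\theta^2,\qquad|\eta-\eta'|\ls\gamma\mu\theta+\gamma\theta|\xi_1-\xi_1'| .
\]
For small $\gamma$ this gives $|\xi_1-\xi_1'|\ls\gamma\mu\theta$, and then $|(\xi_1-\xi_1')\cdot\omega_\kappa|\ls\gamma\mu\theta^2$. So there are $O(1)$ choices for $B_1$, and therefore for $B_2$.

(b) On $\Omega_\ft$ we have $\beta=c+O(K\theta^2/\mu)$. By \eqref{g6}, the box $B_j$ determines $\xi_j\cdot\omega$ and $h_j$ up to $O(\theta^2)$. By \eqref{g1} it therefore determines $r$, and hence $\xi_0\cdot\omega_\kappa$, up to $O(K\theta^2/\mu)$. This leaves $O(K\mu^{-2})$ choices for the other box.

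(c) Let $B\in\mathcal B_\kappa$. Since $\mathcal B_{\kappa'}$ tiles $\R^3$, we have $\sum_{B'\in\mathcal B_{\kappa'}}\langle e_B,e_{B'}\rangle=1$. Each $B'$ lies in a slab of thickness $\gamma\mu\theta^2$ with normal $\omega_{\kappa'}$. Slicing $B$ parallel to a suitable long edge gives
\[
\langle e_B,e_{B'}\rangle\ls(1+|\omega_\kappa\times\omega_{\kappa'}|/\theta)^{-1}.
\]
Therefore
\[
\sum_{\kappa',B'}\langle e_B,e_{B'}\rangle^4\ls\sum_{\kappa'}(1+|\omega_\kappa\times\omega_{\kappa'}|/\theta)^{-3}\ls1 .
\]
So the Gram matrix maps $\ell^1\to\ell^4$ and $\ell^{4/3}\to\ell^\infty$, hence $\ell^{8/7}\to\ell^8$. The claim follows by $TT^*$.
\end{proof}

\subsection{One triple of boxes}

\begin{lemma}\label{box}
Let $\ft\in\mathcal T_J$, and let $u_0,u_1,u_2$ be step waves or free waves with frequencies in $A_\ft,B_1,B_2$. Then
\[
\|u_0u_1u_2\|_{L^1_{t,x}}\ls(\mu^5\theta^6)^{-1/16}\prod_j[u_j]^{15/16}\|u_j\|_{L^\infty_{t,x}}^{1/16}\ls\prod_j[u_j].
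\]
\end{lemma}

\begin{proof}
\emph{Rescaling.} Fix $(\xi_0^\circ,\xi_1^\circ,\xi_2^\circ)\in\Omega_\ft$, and evaluate $r,\omega,\eta,h_j,v_j$ at this point. Use an orthonormal basis with $e_1=\omega$ and $e_2=\eta/|\eta|$, and let $M=\operatorname{diag}(\mu\theta^2,\mu\theta,\mu\theta)$. Since $|\omega-\omega_\kappa|\le\gamma\theta$, the frequency support of $u_j$ lies in $\xi_j^\circ+M\{|y|\ls\gamma\}$. With $\phi_0=c|\xi|$ and $\phi_1=\phi_2=h$, put
\[
\psi_j(y)=(\mu\theta)^{-2}\big(\phi_j(\xi_j^\circ+My)-\phi_j(\xi_j^\circ)-v_1\cdot My\big).
\]
The surfaces $S_j=\{(y_0,y)\in\R\times\R^3:y_0=\psi_j(y)\}$ are the zero sets of
\[
F_0=\mu(\psi_0-y_0),\qquad F_1=\psi_1-y_0,\qquad F_2=\psi_2-y_0 .
\]

\emph{The hypotheses \eqref{hyp}.} On a fixed ball about $0$, the derivatives of order $k\ge2$ are $O(\theta^{k-2})$ for $F_0$, and $O((\mu\theta)^{k-2})$ for $F_1$ and $F_2$. At the origin,
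\begin{align*}
\nabla F_0&=\big(-\mu,\ (v_0-v_1)\cdot e_1,\ \theta^{-1}(v_0-v_1)\cdot e_2,\ 0\big),\\
\nabla F_1&=(-1,0,0,0),\\
\nabla F_2&=\big(-1,\ \mu^{-1}(v_2-v_1)\cdot e_1,\ (\mu\theta)^{-1}(v_2-v_1)\cdot e_2,\ 0\big).
\end{align*}
By \eqref{g3} and \eqref{g4} these vectors have length $\sim1$, and $|\partial_2F_0(0)|\sim1$. By \eqref{g5} their wedge product has length $\sim1$. They are orthogonal to $e=(0,0,0,1)$, and
\[
\partial_3^2F_0(0)=c\mu/r\sim1,\qquad\partial_3^2F_j(0)=1/h_j\sim1\quad(j=1,2).
\]
Thus \eqref{hyp} holds in a ball about the origin, with radius and $\nu$ independent of $m,\mu,\theta,\ft$ and $\gamma$. We write $S_1,S_2$ as graphs over $y$, and $S_0$ as a graph over $(y_0,y_1,y_3)$. All derivatives of these graphs are uniformly bounded. On $S_0$,
\begin{equation}\label{jac}
dy\sim\mu\,dy_0\,dy_1\,dy_3 .
\end{equation}

For small $\gamma$, the three supports lie well inside this ball. This is clear for $j=1,2$. For $j=0$, take a point of $\Omega_\ft$ and write $\xi_j=\xi_j^\circ+My^{(j)}$. Then
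\[
\psi_0(y^{(0)})=\psi_2(y^{(2)})-\psi_1(y^{(1)})-(\mu\theta)^{-2}(\Phi-\Phi^\circ)=O(\gamma).
\]

\emph{The estimate.} Let $u_j=e^{it\phi_j(D)}f_j$, and put $t'=\mu^2\theta^2t$ and $x'=M(x+tv_1)$. Then $|u_j(t,x)|=|\mathcal E_jg_j(t',x')|$ for suitable $g_j$. Since $\det M=\mu^3\theta^4$, and by \eqref{jac},
\[
\|g_0\|_2\sim(\mu^4\theta^4)^{1/2}\|f_0\|_2,\qquad\|g_j\|_2\sim(\mu^3\theta^4)^{1/2}\|f_j\|_2\quad(j=1,2).
\]
Also $dt'dx'=\mu^5\theta^6\,dt\,dx$. With $q=\frac{15}{16}>\frac{14}{15}$, Theorem \ref{bej} and Lemma \ref{unif} give
\begin{equation}\label{Lq}
\iint|u_0u_1u_2|^q\,dx\,dt\ls(\mu^5\theta^6)^{q-1}\prod_j[u_j]^q .
\end{equation}

A step wave satisfies $|u_j|\le(\sum_k|e^{it\phi_j(D)}f_{j,k}|^2)^{1/2}$ pointwise. Apply \eqref{Lq} to the data $\sum_k\pm f_{j,k}$, with three independent families of random signs. Khintchine's inequality then gives \eqref{Lq} for step waves. (For this kind of transference see \cite{Ca}.)

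The first inequality of the lemma follows from $\int|F|\le\|F\|_\infty^{1-q}\int|F|^q$. For the second, note that $|B_j|\le\mu^3\theta^4$ and, by \eqref{jac}, $|A_\ft|\ls\mu^4\theta^4$. By Cauchy--Schwarz, $\prod_j\|u_j\|_{L^\infty_{t,x}}\ls\mu^5\theta^6\prod_j[u_j]$.
\end{proof}

\subsection{Summing over boxes}
We measure frequency concentration by
\[
\Gamma_\theta(u)=\theta^{-2}\sup_t\sup_{|E|\le\theta^4}\int_E|\hat u(t,\xi)|\,d\xi\ \le\ \|u\|_{L^\infty L^2}.
\]
For a step wave this depends only on the $f_k$. Given measurable sets $A_\ft'\subset A_\ft$, put
\[
\Sigma_J=\sum_{\ft\in\mathcal T_J}\|P_{A_\ft'}u_0\cdot P_{B_1\cap W_\kappa}u_1\cdot P_{B_2}u_2\|_{L^1_{t,x}} .
\]

\begin{lemma}\label{sumbox}
Let the $u_j$ be step waves or free waves with $[u_j]=1$. Then $\Sigma_J\ls1$. If $K\ge1$ and $J\subset[-9K\theta^2,9K\theta^2]$, then also
\[
\Sigma_J\ls K\mu^{-3}\prod_j\Gamma_\theta(u_j)^{\delta_0},\qquad\delta_0=\tfrac1{144}.
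\]
\end{lemma}

\begin{proof}
For each $\ft$ let $(E_0,E_1,E_2)=(A_\ft,B_1,B_2)$, and put
\[
a_{j,\ft}=\|G_{u_j}\|_{L^2(E_j)},\qquad b_{j,\ft}=\theta^{-2}\sup_t\int_{E_j}|\hat u_j(t,\xi)|\,d\xi .
\]
Since $|E_j|\le8|B_1|\le\theta^4$, we have $b_{j,\ft}\le a_{j,\ft}\le1$ and $b_{j,\ft}\le\Gamma_\theta(u_j)$.

By Lemma \ref{box}, $\Sigma_J\ls\sum_\ft a_{0,\ft}a_{1,\ft}a_{2,\ft}$. Fix $\kappa$ and the columns $C_1,C_2$ of $B_1,B_2$. By Cauchy--Schwarz and Lemma \ref{count}(a), the corresponding part of the sum is at most
\[
\Big(\sum a_{0,\ft}^2\Big)^{1/2}\Big(\sum a_{1,\ft}^2a_{2,\ft}^2\Big)^{1/2}\ls[P_\kappa u_0]\,[P_{C_1}u_1]\,[P_{C_2\cap\kappa^*}u_2].
\]
Apply Cauchy--Schwarz in the columns and then in $\kappa$. This gives $\Sigma_J\ls1$.

For the second bound, note that $\frac1{16}=9\delta_0$. Lemma \ref{box} gives
\[
\Sigma_J\ls\mu^{-1}\sum_\ft\prod_ja_{j,\ft}^{15/16}b_{j,\ft}^{1/16}\le\mu^{-1}\prod_j\Gamma_\theta(u_j)^{\delta_0}\sum_\ft a_{0,\ft}^{1-\delta_0}a_{2,\ft}^{1-\delta_0}b_{1,\ft}^{8\delta_0}.
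\]
We have $b_{1,\ft}\le\langle G_{u_1},e_{B_1}\rangle$. So Lemma \ref{count}, the count of columns and the bounded overlap of the $\kappa^*$ give
\[
\sum_\ft a_{0,\ft}^2\ls\mu^{-2},\qquad\sum_\ft a_{2,\ft}^2\ls K\mu^{-2},\qquad\sum_\ft b_{1,\ft}^8\ls K\mu^{-2}.
\]
H\"older's inequality with exponents $\frac2{1-\delta_0},\frac2{1-\delta_0},\frac1{\delta_0}$ finishes the proof.
\end{proof}

\subsection{One scale}

\begin{lemma}\label{scale}
Let $0<\eps<1$ and $\delta_1=\eps\delta_0/24$. For step waves,
\[
|\Lambda_\theta(\tilde u_0,\tilde u_1,\tilde u_2)|\ls\mu^{-\eps}\prod_j[u_j]^{1-\delta_1}\Gamma_\theta(u_j)^{\delta_1}.
\]
\end{lemma}

\begin{proof}
Normalize $[u_j]=1$ and put $g=\prod_j\Gamma_\theta(u_j)\in(0,1]$. For $K\ge2$ let
\[
w_0=Q_{\le\min(K\theta^2,\gamma\mu)}u_0,\qquad w_j=Q_{\le\min(K\theta^2,\gamma\mu^2)}u_j\quad(j=1,2).
\]
We prove three bounds:
\begin{align}
|\Lambda_\theta(\tilde u_0,\tilde u_1,\tilde u_2)-\Lambda_\theta(w_0,w_1,w_2)|&\ls(K\mu)^{-1/2},\label{s1}\\
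|\Lambda_\theta(w_0,w_1,w_2)|&\ls\log^3(K/\mu),\label{s2}\\
|\Lambda_\theta(w_0,w_1,w_2)|&\ls K^2\mu^{-5}g^{\delta_0}.\label{s3}
\end{align}

\emph{Proof of \eqref{s1}.} By \eqref{mod}, for every measurable $E$,
\begin{equation}\label{diff}
\|P_E(\tilde u_j-w_j)\|_{L^2_{t,x}}\ls(K\theta^2)^{-1/2}[P_Eu_j].
\end{equation}
First replace $\tilde u_0$ by $w_0$. In the $\kappa$-th term of the error we may insert the multiplier $1_{\Omega_\kappa}$ and apply $P_{\kappa^*}$ to the last factor. On $\Omega_\kappa$ we have $|(v_2-v_1)\cdot\omega_\kappa|\gtrsim\mu$, by \eqref{g3}. By \eqref{g6} and averaging, Lemma \ref{bil} applies to the last two factors with $d\sim\theta$ and $\nu\sim\mu$. Together with \eqref{diff}, this bounds the error by a constant times
\[
(K\theta^2)^{-1/2}\,\theta\mu^{-1/2}\sum_\kappa[P_\kappa u_0][u_1][P_{\kappa^*}u_2]\ls(K\mu)^{-1/2}.
\]

If $K\theta^2\ge\gamma\mu^2$, then $w_j=\tilde u_j$ for $j=1,2$ and we are done. Otherwise $\theta\le\mu$, and all three modulations are now at most $\gamma\mu^2$. So we may also restrict to $|\Phi|\le3\gamma\mu^2$. Then \eqref{g4} gives $|(v_j-v_0)\cdot\omega_\kappa|\gtrsim\mu$ for $j=1,2$. We replace $\tilde u_1$ and then $\tilde u_2$. Each time we use \eqref{diff} for the difference and Lemma \ref{bil} for the other two factors, and we obtain the same bound.

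\emph{Proof of \eqref{s2}.} Write $w_j=Q_{\le L}u_j+w_j'$. Fourier inversion in time gives
\[
w_j'=\int_{L/2\le|\tau|\le K\theta^2}e^{it\tau}e^{it\phi_j(D)}f_{j,\tau}\,d\tau,\qquad\int\|f_{j,\tau}\|_2\,d\tau\ls\log(K/\mu).
\]
The last bound follows from \eqref{mod} and Cauchy--Schwarz on each dyadic range of $|\tau|$. Use a smooth nonnegative partition of unity in $\tau$ to split $w_j'$ into finitely many pieces, each with modulations in an interval of length $2L$. Regard $Q_{\le L}u_j$ as one more piece.

Choose one piece for each $j$. Then only points of $\Omega$ with $\Phi$ in a single interval $J$ of length $6L$ contribute. Decompose the last two factors into boxes. In the term indexed by $\ft$ we may replace $P_\kappa$ by $P_{A_\ft}$ without changing the integral. So this contribution is at most $\Sigma_J$, evaluated on the three pieces.

Each piece is an average of step waves, or a superposition of free waves multiplied by $e^{it\tau}$. Such factors do not affect $\Sigma_J$. We apply Minkowski's inequality and the first bound of Lemma \ref{sumbox}, and sum over the pieces. This gives \eqref{s2}.

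\emph{Proof of \eqref{s3}.} Only $|\Phi|\le3K\theta^2$ contributes. Cover this range by $O(K\mu^{-2})$ intervals $J$ of length $6L$. For each $\ft$ we may replace $P_\kappa$ by the projection to the union over $J$ of the sets $A_\ft$. Write this union as a disjoint union of sets $A'_\ft\subset A_\ft$, one for each $J$. Averaging and the second bound of Lemma \ref{sumbox} give \eqref{s3}.

\emph{Conclusion.} Let $\alpha=\eps/12$. A geometric mean of \eqref{s2} and \eqref{s3}, together with \eqref{s1}, gives
\[
|\Lambda_\theta(\tilde u_0,\tilde u_1,\tilde u_2)|\ls(K\mu)^{-1/2}+(K/\mu)^{6\alpha}g^{\alpha\delta_0}.
\]
For $K=2\mu^{-1}g^{-\alpha\delta_0}$ the right side is $\ls\mu^{-\eps}g^{\alpha\delta_0/2}$.
\end{proof}

\subsection{Summing over scales}\label{sec:sum}
We use a level set decomposition, in the spirit of the endpoint argument of \cite{KeT}. Normalize $[u_j]=1$. For $l\in\mathbb Z$ put
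\[
u_{j,l}=P_{\{2^l\le G_{u_j}<2^{l+1}\}}u_j,\qquad a_{j,l}=[u_{j,l}].
\]
Then $\sum_la_{j,l}^2=1$. Let $\theta=2^{-k}$. Since $\int_{\{G_{u_j}\ge2^l\}}G_{u_j}\le2^{-l}$,
\[
\Gamma_\theta(u_{j,l})\le\min\big(\|u_j\|_{L^\infty L^2},\ 2^{l+1}\theta^2,\ 2^{-l}\theta^{-2}\big)\ls\|u_j\|_{L^\infty L^2}^{1/2}\,2^{-|l-2k|/2}.
\]
By \eqref{whit} and Lemma \ref{scale},
\[
|\Lambda(\tilde u_0,\tilde u_1,\tilde u_2)|\ls\mu^{-\eps}\prod_j\|u_j\|_{L^\infty L^2}^{\delta_1/2}\ \sum_{k\ge0}\prod_{j}\Big(\sum_l2^{-\delta_1|l-2k|/2}a_{j,l}^{1-\delta_1}\Big).
\]
By the inequalities of H\"older and Young, the sum over $k$ is $\ls\prod_j\|a_{j,l}^{1-\delta_1}\|_{\ell^3_l}$. This product is at most $1$, because $3(1-\delta_1)\ge2$. Propositions \ref{res} and \ref{main} are proved. \qed

\section{Proofs of the theorems}\label{sec:proofs}

Put $U=u-i\jb D^{-1}\partial_tu$ and $N=n-i(c|D|)^{-1}\partial_tn$. Then $u=\Re U$, $n=\Re N$, and \eqref{kgz} becomes
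\begin{equation}\label{duh}
U=e^{it\jb D}U(0)+\mathcal I_1(nu),\qquad N=e^{ict|D|}N(0)+\mathcal I_2(u^2),
\end{equation}
where
\[
\mathcal I_1F=i\int_0^te^{i(t-t')\jb D}\jb D^{-1}F\,dt',\qquad\mathcal I_2F=\frac ic\int_0^te^{ic(t-t')|D|}|D|F\,dt' .
\]
Functions in $H^2(\R^3)$ multiply $H^{\pm1/2}$ boundedly. By duality, multiplication $H^{-1/2}\times H^{1/2}\to H^{-2}$ is continuous. So the products are well defined and may be expanded dyadically.

Let $I\ni0$ be a closed interval, possibly $\R$, and take all $V$ norms over $I$. Put $\rho_s(\mu)=\mu^{-\sigma}\jb\mu^{s+\sigma}$. Let $X^s\subset C(I;H^{s+1})$ and $Y^s\subset C(I;H^s_\sigma)$ be the Banach spaces with norms
\[
\|U\|_{X^s}^2=\sum_\lambda\lambda^{2s+2}\|\Pi_\lambda U\|_V^2,\qquad\|N\|_{Y^s}^2=\sum_\mu\rho_s(\mu)^2\|P_\mu N\|_V^2,
\]
with phases $\jb\xi$ and $c|\xi|$ respectively. We omit the index when $s=-\frac12$.

The class $\mathcal S$ consists of the solutions which are continuous in $\cH^{-1/2}$ and satisfy $U\in X$ and $P_{\{|\xi|>1\}}N\in Y$ on compact time intervals. It does not depend on $\sigma$.

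\begin{prop}\label{nonlin}
For $s\ge-\frac12$ and $0<\sigma\le\frac12$, uniformly in $I$,
\begin{align*}
\|\mathcal I_1(\Re N\,\Re U)\|_{X^s}&\ls\|N\|_{Y^s}\|U\|_X+\|N\|_Y\|U\|_{X^s},\\
\|\mathcal I_2(\Re U\,\Re U')\|_{Y^s}&\ls\|U\|_{X^s}\|U'\|_X+\|U\|_X\|U'\|_{X^s}.
\end{align*}
\end{prop}

\begin{proof}
The definition of $V$ and duality in $\ell^2L^2$ give
\[
\Big\|\int_0^te^{i(t-t')\phi(D)}F\,dt'\Big\|_V\le2\sup_w\Big|\iint F\bar w\,dx\,dt\Big|,
\]
where $w$ ranges over step waves supported in $I$ with $[w]\le1$.

Let $s=-\frac12$. Apply this to each dyadic piece of the output, restrict the inputs to a bounded interval containing the support of $w$, and use Proposition \ref{main}. Since $\sigma\le\frac12$, we have $\mu\rho(\mu)\le1/\rho(\mu)$. So both estimates follow if the trilinear form with kernel
\[
k(\mu,\lambda_1,\lambda_2)=\frac{C(\mu,\lambda_1,\lambda_2)}{\rho(\mu)(\lambda_1\lambda_2)^{1/2}},\qquad\lambda_1\le\lambda_2,
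\]
restricted to interacting frequencies, is bounded on $\ell^2\times\ell^2\times\ell^2$.

Take $\eps=\sigma/2$. If $\lambda_1\ge c_0\lambda_2$, then $1/\rho(\mu)\ls\mu^\sigma\lambda_2^{1/2-\sigma}$, and so $k\ls(\mu/\lambda_2)^{\sigma/2}$. Otherwise $\mu\sim\lambda_2$ and $k\ls(\lambda_1/\lambda_2)^{1/6}$. In both cases we sum a geometric series in the smallest frequency and use Cauchy--Schwarz in the two comparable ones.

For $s>-\frac12$, use in addition $\jb{\xi+\xi'}^{s+1/2}\ls\jb\xi^{s+1/2}+\jb{\xi'}^{s+1/2}$ on the dyadic pieces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Take $\sigma=\frac12$ and $I=[-T,T]$ with $T\le1$. Minkowski's inequality and the multiplier property of $H^2$ give
\begin{equation}\label{smooth}
\begin{aligned}
\|\mathcal I_1(fg)\|_X&\ls T\|f\|_{L^\infty H^2}\|g\|_{L^\infty H^{-1/2}},\\
\|\mathcal I_2(fg)\|_Y&\ls T\|f\|_{L^\infty H^2}\|g\|_{L^\infty H^{1/2}}.
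\end{aligned}
\end{equation}

\emph{Existence.} Fix a small $\eps_1>0$. Given a point of $\cH^{-1/2}$, choose $R\ge1$ and a bounded neighbourhood $\mathcal U$ such that $\|P_{\{|\xi|>R\}}\mathbf d\|_{\cH^{-1/2}}\le\eps_1$ for all $\mathbf d\in\mathcal U$. Let $(u^\flat,n^\flat)$ solve the linear system with data $P_{\{|\xi|\le R\}}\mathbf d$. It is bounded in $H^2\times H^2$ for $|t|\le1$, uniformly on $\mathcal U$.

We look for a solution $u=u^\flat+\Re U'$, $n=n^\flat+\Re N'$. The pair $Z=(U',N')$ must solve \eqref{duh} with these $u,n$ on the right and with initial values formed from $P_{\{|\xi|>R\}}\mathbf d$. By Proposition \ref{nonlin} and \eqref{smooth}, the right side has $X\times Y$ norm at most
\[
C\eps_1+C\|Z\|^2+C_{R,\mathcal U}\,T(1+\|Z\|),
\]
and differences satisfy the corresponding estimate. For small $\eps_1$, and then small $T$, this is a contraction on the ball of radius $2C\eps_1$. The map is a continuous polynomial in $(\mathbf d,Z)$, so its fixed point is Lipschitz and analytic in $\mathbf d$. The resulting solution belongs to $\mathcal S$.

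\emph{Uniqueness.} Let $(u,n)$ and $(u',n')$ be solutions in $\mathcal S$ with the same data. The difference of their first-order variables is
\[
Z=\Big(\mathcal I_1\big(n(u-u')+u'(n-n')\big),\ \mathcal I_2\big((u+u')(u-u')\big)\Big).
\]
It lies in $X\times Y$, since the factor $|D|$ in $\mathcal I_2$ controls the low frequencies. Split the coefficients $n,u,u'$ at frequency $R$. Their high parts are real parts of functions whose $Y$ or $X$ norms tend to $0$ as $R\to\infty$. Their low parts are bounded in $H^2$. For large $R$, Proposition \ref{nonlin} and \eqref{smooth} give $\|Z\|\le(\frac12+C_RT)\|Z\|$. So $Z=0$ for short times. The set of times at which the solutions agree is therefore open, and it is closed by continuity.

\emph{Sharpness.} This is the usual scaling argument. Take data $(f,0,0,0)$ with $\hat f=1_{\{\lambda\le|\xi|\le2\lambda\}}$ and $\lambda$ large. The part of $n$ that is quadratic in the data has Fourier transform
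\[
-\frac{|\xi|}c\int_0^t\sin\big(c(t-t')|\xi|\big)\,\mathcal F\big[(\cos(t'\jb D)f)^2\big](\xi)\,dt' .
\]
At $t=1/(10\lambda)$ there is no cancellation, and the modulus is $\gtrsim\lambda^3$ for $\lambda\le|\xi|\le2\lambda$. So its $H^s$ norm is $\gtrsim\lambda^{s+9/2}$. A $C^2$ solution map would bound this norm by $C\|f\|_{H^{s+1}}^2\sim\lambda^{2s+5}$, which forces $s\ge-\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Take $I=\R$. The free evolution has $X^s\times Y^s$ norm comparable to the $\cH^s_\sigma$ norm of the data. By Proposition \ref{nonlin}, \eqref{duh} is a contraction on a ball of radius $C\eps_0$ in $X\times Y$. The Picard iterates $Z_k$ for the datum $\mathbf d$ satisfy
\[
\|Z_{k+1}\|_{X^s\times Y^s}\le C_s\|\mathbf d\|_{\cH^s_\sigma}+C_s\eps_0\|Z_k\|_{X^s\times Y^s}.
\]
For small $\eps_0$ they are therefore bounded in $X^s\times Y^s$. By Fatou's lemma their limit $(U,N)$ belongs to that space. It gives a global solution in $\mathcal S$, which is bounded and continuous in $\cH^s_\sigma$.

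A function of finite quadratic variation has limits at $\pm\infty$. Hence every dyadic piece of $e^{-it\jb D}U(t)$ and of $e^{-ict|D|}N(t)$ converges in $L^2$ as $t\to\pm\infty$. Dominated convergence in the dyadic sums gives convergence in $H^{s+1}\times H^s_\sigma$. The real parts of the free evolutions of these limits are the required $u_\pm$ and $n_\pm$.
\end{proof}

\end{document}
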